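\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hA}{\widehat A}
\renewcommand{\phi}{\varphi}

\title{Coisotropic Displacement without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swoboda and Ziltener bounded the displacement energy of a closed regular coisotropic submanifold from below by its split minimal action. We prove an intersection theorem for every closed coisotropic submanifold. It involves an asymptotic minimal action, which equals the minimal action in the regular case. The theorem and its proof yield the following:
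\begin{itemize}
\item The minimal action bound for totally geodesic isotropic foliations. It is sharp in examples that are neither regular nor stable.
\item Leafwise fixed points below the split minimal action, whenever the space of leaves is Hausdorff.
\item Positive displacement energy for every closed coisotropic submanifold with Riemannian isotropic foliation in a geometrically bounded symplectic manifold.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Motivation and main results}\label{sec:main}

\subsection{Questions}

This article is concerned with the following problem.

\begin{question}
How much energy does it take to displace a coisotropic submanifold that has no symplectic quotient?
\end{question}

Throughout, $(M,\om)$ is a symplectic manifold without boundary and $N\subseteq M$ is a non-empty closed connected coisotropic submanifold. We write $\FF$ for its isotropic foliation and $R\subseteq N\times N$ for its isotropy relation, the set of pairs of points on a common leaf. One calls $N$ \emph{regular} iff $R$ is a closed subset and a submanifold. The leaves are then the fibers of a smooth bundle.

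The \emph{minimal action} $A(N)$ is the infimum of the positive symplectic areas of disks in $M$ with boundary in a leaf. Its refinement $A_\times(N)$ takes product decompositions into account. We recall it in Section~\ref{sec:back}, together with geometric boundedness, the Hofer norm $\|\cdot\|$, and the displacement energy $e$. The main theorem of J.~Swoboda and F.~Ziltener \cite[Theorem 1]{SZ} states that for regular $N$ and every Hamiltonian diffeomorphism $\phi$,
\begin{equation}\label{eq:SZ}
\|\phi\|<A_\times(N)\quad\Longrightarrow\quad N\cap\phi(N)\neq\emptyset .
\end{equation}
Their proof embeds $N$ as a Lagrangian submanifold of $M\times N/\FF$, so it needs regularity from the start. Nor can this hypothesis simply be deleted. There are closed hypersurfaces in $\R^{2n}$ without closed characteristics \cite{Gi1}. These are displaceable and satisfy $A_\times(N)=\infty$.

\begin{question}\label{q:all}
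Is there a version of (\ref{eq:SZ}) that holds for every $N$ and contains the regular case?
\end{question}

Theorem \ref{thm:main} below is such a version. It also gives information about the next question, see Corollary \ref{cor:leaf}.

\begin{question}\label{q:same}
For which non-regular $N$ is the minimal action itself a lower bound for $e(N)$?
\end{question}

The minimal action vanishes, for instance, if the areas of spheres in $M$ are dense in $\R$. This leads to the last question, which is the subject of Theorem \ref{thm:pos}.

\begin{question}\label{q:pos}
Which conditions on $(N,\om|_N)$ alone imply that $e(N)>0$?
\end{question}

\subsection{Coisotropic intersections and displacement energy}

\subsubsection*{Coisotropic intersections}

Let $g$ be a Riemannian metric on $N$. We denote by $P:TN\to T\FF$ the orthogonal projection, by $\nabla:=P\nabla^g$ the induced connection on $T\FF$, and by $\II$ the second fundamental form of the leaves. We put $\xi^\perp:=\xi-P\xi$. The \emph{transverse length} of a path $x:[0,1]\to N$ is
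\[\tau(x):=\int_0^1|\dot x^\perp|\,dt .\]
Let $\delta\in(0,1]$. We call a smooth path $x$ a \emph{$\delta$-geodesic} iff it is constant, or there are a number $\ell>0$ and a unit vector field $v$ along $x$ such that
\[P\dot x=\ell v,\qquad |\dot x^\perp|+|\nabla_tv|\leq\delta\,\ell\,|\II(v,v)|,\qquad \tau(x)\leq\delta .\]
Every geodesic of a leaf is a $\delta$-geodesic. If $\II=0$ then there are no others.

We define $S_{g,\delta}(M,N)$ to be the set of all areas $a=\int_\D u^*\om$, where $u:\D\to M$ is a smooth disk whose boundary loop $x$ is a $\delta$-geodesic and
\begin{equation}\label{eq:iso}
\tau(x)^{1+\delta}<\delta a .
\end{equation}
For a loop in a leaf, condition (\ref{eq:iso}) just says that $a>0$. The sets $S_{g,\delta}(M,N)$ shrink as $\delta$ decreases. We define the \emph{asymptotic minimal action} and its split version by
\[\hA(N):=\sup_{g,\delta}\ \inf S_{g,\delta}(M,N),\qquad
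\hA_\times(N):=\sup\ \min_i\hA(N_i).\]
The last supremum is over all bounded splittings $(M_i,\om_i,N_i)_i$ of $(M,\om,N)$, as for $A_\times$. Our conventions are $\inf\emptyset=\infty$ and $\sup\emptyset=0$. If $M$ is bounded then $\hA_\times(N)\geq\hA(N)$. The main result answers Question \ref{q:all}.

\begin{thm}[Coisotropic intersections]\label{thm:main}
Let $(M,\om)$ be a symplectic manifold, $\emptyset\neq N\subseteq M$ any closed connected coisotropic submanifold, and $\phi$ a Hamiltonian diffeomorphism with
\[\|\phi\|<\hA_\times(N).\]
Then $N\cap\phi(N)\neq\emptyset$. More precisely, there is a point $x\in N$ such that $\phi(x)\in N$, and $x$ and $\phi(x)$ are joined by paths in $N$ of arbitrarily small transverse length.
\end{thm}

The proof uses Floer's equation on a disk with a long neck. Along the neck, the height and the width of a bump function around $N$ shrink slowly and at the same rate. If no disk as in (\ref{eq:iso}) has small area, then the action shrinks at this rate too. Almost no energy is then left at the end of the neck, while the slope of the bump has not grown. This allows us to take a \emph{non-closed} Lagrangian submanifold inside $N$ as the boundary condition. Such submanifolds exist for every $N$.

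\subsubsection*{Comparison with the minimal action}

We call $N$ \emph{geodesible} iff $\II=0$ for some metric $g$ on $N$.

\begin{prop}[Comparison]\label{prop:comp}
If $R$ is closed then $\hA(N)=A(N)$ and $\hA_\times(N)=A_\times(N)$. If $N$ is geodesible then $\hA(N)\geq A(N)$.
\end{prop}

Hence Theorem \ref{thm:main} contains (\ref{eq:SZ}). Concerning Question \ref{q:same} we obtain the following.

\begin{cor}[Leafwise intersections]\label{cor:leaf}
Let $(M_i,\om_i,N_i)_i$ be a bounded splitting of $(M,\om,N)$ in which each $N_i$ is geodesible or has a closed isotropy relation. If $\|\phi\|<\min_iA(N_i)$ then $(x,\phi(x))\in\overline R$ for some $x\in N$.

In particular, if $R$ is closed and $\|\phi\|<A_\times(N)$, then $\phi$ maps some point of $N$ into its own leaf.
\end{cor}

\subsubsection*{Displacement energy}

The next statement follows at once from Theorem \ref{thm:main} and Proposition \ref{prop:comp}.

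\begin{cor}[Displacement energy]\label{cor:e}
We have $e(N)\geq\hA_\times(N)$. If $M$ is bounded and $N$ is geodesible then $e(N)\geq A(N)$.
\end{cor}

Thus if $M$ is bounded and $N$ is displaceable, then for all $g$ and $\delta$ some closed $\delta$-geodesic bounds a disk that satisfies (\ref{eq:iso}) and has area at most $e(N)+\delta$.

\subsection{Positivity of the displacement energy}

The foliation $\FF$ is called \emph{Riemannian} iff for some metric $g$ it is locally given by Riemannian submersions. Such a metric is called bundle-like. We define $\hA_{\rm int}(N)$ like $\hA(N)$, but admitting only disks that lie in $N$. This number depends only on $(N,\om|_N)$.

\begin{thm}[Positive displacement energy]\label{thm:pos}
Let $(M,\om)$ be bounded. Assume that
\begin{enumerate}[(i)]
\item\label{pos:riem} $\FF$ is Riemannian, or
\item\label{pos:int} $\hA_{\rm int}(N)>0$.
\end{enumerate}
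Then there is $\hbar>0$ such that the conclusion of Theorem \ref{thm:main} holds whenever $\|\phi\|<\hbar$. In particular, $e(N)>0$. In case (\ref{pos:riem}) the point $\phi(x)$ lies in the closure of the leaf through $x$.
\end{thm}

In case (\ref{pos:riem}) nothing is assumed about the periods of $\om$, or about the topology and curvature of the leaves.

\subsection{Remarks, examples, related work, organization of the article}

\subsubsection*{Remarks}

\noindent{\bf On Theorem \ref{thm:main}:} For general $N$, a small Hofer norm does not force $\phi$ to map a point into its own leaf. This fails already for hypersurfaces in $\R^{2n}$, see \cite{GG}. $\Box$

\medskip\noindent{\bf On what is not proved:} The number $\hA_\times(N)$ can vanish, and we do not claim that $e(N)>0$ for every $N$. For geodesible $N$ we do not prove positivity without a further hypothesis. For a Riemannian foliation with non-compact leaves we do not know in general whether one may take $\hbar=A(N)$. $\Box$

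\subsubsection*{Examples}

\noindent{\bf Geodesible and Riemannian submanifolds:} Lagrangian submanifolds are geodesible, and so are stable coisotropic submanifolds \cite{Us1}. The horizontal foliation of a flat symplectic fiber bundle with closed base and fiber is totally geodesic for a suitable metric. Foliations with closed leaf relation and orbit foliations of locally free isometric actions are Riemannian. So is the pull-back of a Riemannian foliation under any fiber bundle. $\Box$

\medskip\noindent{\bf Sharpness of Corollary \ref{cor:e}:} Let $2\leq q<n$, and let $b>1$ be irrational. Writing $Z_j$ for the columns of a matrix $Z$, we define
\[N:=\big\{Z\in\C^{q\times n}\,\big|\,ZZ^*\in\R\cdot\mathbf 1_q,\ \ \pi\big(b|Z_1|^2+|Z_2|^2+\dots+|Z_n|^2\big)=1\big\}.\]
We claim that
\[e(N)=A(N)=\frac1{b+q-1}.\]
The set $N$ is a central level of the moment map of the action
\[(h,t)Z:=hZ\operatorname{diag}(e^{2\pi ibt},e^{2\pi it},\dots,e^{2\pi it})\]
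of $\mathrm{SU}(q)\times\R$. Suppose that $(h,t)$ fixes $Z\in N$. The columns span $\C^q$, so $t$ determines $h$. Computing $\det h$ in a basis of columns shows that $qt\in\Z$ or $(b+q-1)t\in\Z$. Hence the action on $N$ is locally free, $N$ is coisotropic, and its leaves are the orbits. The loop given by a path from the identity to $(h,t)$ bounds the area $t$. Therefore $A(N)\geq1/(b+q-1)$.

Replace the Euclidean metric along the orbits by an $\mathrm{Ad}$-invariant inner product on the Lie algebra, keeping the orthogonal complement and its metric. The generators of the action become Killing fields of constant length, whose integral curves are geodesics. Thus $N$ is geodesible, and $e(N)\geq A(N)$.

If $ZZ^*=c\mathbf 1_q$ then $|Z_1|^2\leq c$, so $1/\pi=(b-1)|Z_1|^2+qc\geq(b+q-1)|Z_1|^2$. Hence $N$ lies in a closed symplectic cylinder of area $1/(b+q-1)$, which proves the claim.

The generic leaf is $\mathrm{SU}(q)\times\R$. It is not compact and has no complete flat metric, so $N$ is neither regular nor stable (see \cite{Gi2}). $\Box$

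\subsubsection*{Related work}

\noindent{\bf The regular case.} For Lagrangian submanifolds, lower bounds on the displacement energy are due to L.~Polterovich \cite{Po} and Y.~Chekanov \cite{Ch}. The reduction of the regular case to Chekanov's theorem was carried out by F.~Ziltener \cite{Zi1}, who also counted leafwise fixed points, and refined in \cite{SZ}. F.~Gironella and S.~Zhang \cite{GZ} recently extended this approach to cycles of leafwise intersections, again for regular submanifolds. For arbitrary $N$, leafwise fixed points exist for $C^0$-small Hamiltonian flows \cite{Zi2}.

\medskip\noindent{\bf The stable and geodesible cases.} Building on work of P.~Bolle \cite{Bo}, V.~Ginzburg \cite{Gi2} proved that stable coisotropic submanifolds of suitable aspherical manifolds have positive displacement energy. He obtained $e(N)\geq A(N)$ for $N$ of restricted contact type. E.~Kerman \cite{Ke} and M.~Usher \cite{Us1} weakened the assumptions on $M$ in the positivity statement.

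The paper \cite{Us1} is closest to ours. It shows that $e(N)>0$ if $M$ is closed, $N$ is geodesible, $\om(\pi_2(N))$ is discrete, and no closed leafwise geodesic is contractible in $N$. (It mentions independent work of B.~Tonnelier.) These hypotheses imply $\hA_{\rm int}(N)>0$, so Theorem \ref{thm:pos} extends this positivity statement. Contractible closed geodesics are allowed in all our results.

\medskip\noindent{\bf Methods.} The cobordism argument for disks goes back to M.~Gromov \cite{Gr}; see Y.-G.~Oh \cite{Oh} for its use in energy estimates. Radial Hamiltonians near $N$ appear in \cite{Bo,Gi2,Us1}, and the localization by monotonicity in Section \ref{sec:pos} follows \cite{Us1}. Slow homotopies and disjoint time supports are used in \cite{CF,AF}. Non-closed Lagrangian submanifolds of $N$ are used for a local problem in \cite{Us2}. Differentiating an action with respect to a scale is in the spirit of M.~Struwe's argument \cite{St}.

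\subsubsection*{Organization of the article}

Section \ref{sec:back} fixes notation and describes the flow of a radial Hamiltonian. Section \ref{sec:proofs} contains the proofs of the main results. Appendix \ref{sec:aux} provides a monotonicity lemma and two results about foliations.

\section{Background and a further result}\label{sec:back}

We define Hamiltonian vector fields by $\om(X_K,\cdot)=dK$. For a time-dependent function $G$ we put $\|G\|:=\int_0^1(\sup G^t-\inf G^t)\,dt$. The Hofer norm $\|\phi\|$ is the infimum of $\|G\|$ over all $G$ that generate $\phi$. The displacement energy $e(N)$ is the infimum of $\|\phi\|$ over all $\phi$ with $\phi(N)\cap N=\emptyset$.

As in \cite{SZ}, $(M,\om)$ is \emph{(geometrically) bounded} iff it has a complete metric with bounded sectional curvature and positive injectivity radius, and an almost complex structure $J$, such that for some constant $C$,
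\begin{equation}\label{eq:bounded}
|\om(\xi,\xi')|\leq C|\xi||\xi'|,\qquad\om(\xi,J\xi)\geq C^{-1}|\xi|^2 .
\end{equation}
Then $|J\xi|\leq C^2|\xi|$, so the metric is uniformly equivalent to $\xi\mapsto\om(\xi,J\xi)$. We use the latter, $J$-invariant, metric for $L^2$-norms and energies.

A \emph{bounded splitting} of $(M,\om,N)$ is a symplectic identification with a finite product of triples $(M_i,\om_i,N_i)$, with $M_i$ bounded and $N_i$ coisotropic. The number $A_\times(N)$ is the supremum of $\min_iA(N_i)$ over all bounded splittings.

If $M$ is connected then every sphere in $M$ is homotopic to a disk with constant boundary in $N$. Hence in this case
\begin{equation}\label{eq:spheres}
\text{every positive area of a sphere in $M$ belongs to }S_{g,\delta}(M,N).
\end{equation}

Fix a metric $g$ on $N$. Let $\pi:T\FF\to N$ be the projection, and define a one-form on $T\FF$ by $\theta_p:=g(p,d\pi\,\cdot)$. By the coisotropic neighborhood theorem \cite{Go}, for small $r_0>0$ we may identify
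\[U:=\{p\in T\FF\,|\,|p|\leq r_0\}\]
with a compact neighborhood of $N$ in $M$, so that $N$ is the zero section and $\om=\pi^*(\om|_N)+d\theta$.

\begin{prop}[Radial Hamiltonians]\label{prop:radial}
If $r_0$ is small enough then there is $C_0>0$ with the following property. Let $f$ be smooth, non-increasing, and constant near $0$. Let $y$ be a trajectory in $U$ of the Hamiltonian $-f(|p|)$. Then $r:=|y|$ is constant. With $\ell:=|f'(r)|$ and $x:=\pi\circ y$ we have
\[\theta(\dot y)=-r\ell,\qquad|\dot y|\leq C_0\ell,\qquad|\dot x^\perp|\leq C_0r\ell .\]
If $\ell>0$ then $v:=-y/r$ satisfies $P\dot x=\ell v$ and $|\dot x^\perp|+|\nabla_tv|\leq C_0r\ell\,|\II(v,v)|$.
\end{prop}

\begin{proof}
The vector field is a multiple of $X_{|p|^2}$, so $r$ is constant. We may assume that $\ell>0$. Consider the tensor
\[\Theta(\xi_1,\xi_2):=\nabla_{\xi_1}P\xi_2-\nabla_{\xi_2}P\xi_1-P[\xi_1,\xi_2].\]
It vanishes on $T\FF\times T\FF$. For $\xi_1,p\in T\FF$ and $\xi_2\perp T\FF$ we have $\Theta(\xi_1,\xi_2)=-P\nabla^g_{\xi_1}\xi_2$, and hence $g(p,\Theta(\xi_1,\xi_2))=g(\II(\xi_1,p),\xi_2)$.

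Using $\nabla$, we write tangent vectors of $U$ as pairs $(\xi,\xi')\in TN\oplus T\FF$. Hamilton's equation says that for all such pairs,
\[\om(\dot x,\xi)+g(\nabla_ty,\xi)-g(\xi',\dot x)+g\big(y,\Theta(\dot x,\xi)\big)=\frac\ell r\,g(y,\xi').\]
Taking $\xi=0$ gives $P\dot x=\ell v$, and so $\theta(\dot y)=-r\ell$. Taking $\xi'=0$ and $\xi\perp T\FF$ gives
\[\om(\dot x^\perp,\xi)+g\big(y,\Theta(\dot x^\perp,\xi)\big)=r\ell\,g\big(\II(v,v),\xi\big).\]
For small $r_0$ the bilinear form on the left is uniformly non-degenerate on $T\FF^\perp$. Thus $|\dot x^\perp|\leq Cr\ell|\II(v,v)|$. Finally, taking $\xi'=0$ and $\xi\in T\FF$ gives $|\nabla_ty|\leq Cr|\dot x^\perp|$, that is, $|\nabla_tv|\leq C|\dot x^\perp|$. All the assertions follow.
\end{proof}

We extend $|p|$ by the constant $r_0$ to a Lipschitz function $\varrho:M\to[0,r_0]$. Radial flows preserve it. Hence, if $X$ is the vector field of a time-dependent radial Hamiltonian supported in the interior of $U$, then every loop $y$ in $M$ satisfies
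\begin{equation}\label{eq:osc}
\max\varrho\circ y-\min\varrho\circ y\leq C\|\dot y-X(y)\|_{L^2},
\end{equation}
with $C$ independent of the Hamiltonian.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main} (Coisotropic intersections)}

Let $(M,\om,N)$ be the product of triples $(M_i,\om_i,N_i)$, $i=1,\dots,k$, with $M_i$ bounded and connected. Let $g_i$ be a metric on $N_i$. We denote by $R_\delta\subseteq N\times N$ the closure of the set of pairs of endpoints of paths whose $k$ components are $\delta$-geodesics. This set is compact and symmetric, and it shrinks as $\delta$ decreases. The theorem is a consequence of the following result.

\begin{prop}\label{prop:key}
If $\|\phi\|<\inf S_{g_i,\delta}(M_i,N_i)$ for every $i$, then $(x,\phi(x))\in R_\delta$ for some $x\in N$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We choose a bounded splitting with $\|\phi\|<\min_i\hA(N_i)$ and replace each $M_i$ by the component containing $N_i$. For suitable metrics $g_i$, Proposition \ref{prop:key} applies for all small $\delta$. By compactness there is $x\in N$ such that
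\begin{equation}\label{eq:all delta}
(x,\phi(x))\in R_\delta\quad\text{for every }\delta .
\end{equation}
Let $d_\perp(x,x')$ be the infimum of the transverse lengths of paths from $x$ to $x'$, for the product metric. This function is continuous, and it is at most $k\delta$ on $R_\delta$. Hence $d_\perp(x,\phi(x))=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Assume for a contradiction that there is no such $x$. We fix almost complex structures $J_i$ as in (\ref{eq:bounded}) and put $J:=\oplus_iJ_i$. We choose $r_0$ and $C_0$ such that Proposition \ref{prop:radial} holds in every factor. We write $S^1=\R/\Z$, and fix a smooth function $\chi\geq0$ on $S^1$ with support in $(0,\frac12)$ and integral $1$.

\medskip\noindent{\bf Step 1: The Hamiltonians.}
The conclusion depends only on $\phi|_N$. Cutting off a generating function (see \cite[Appendix A]{SZ}), we may therefore assume that $\phi$ is generated by a compactly supported $G$, and that there is a number $m$ with
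\begin{equation}\label{eq:m}
\|G\|<m<\min_i\inf S_{g_i,\delta}(M_i,N_i).
\end{equation}
After reparametrizing time, $G$ is supported in $(\frac12,1)\times M$. We choose $\zeta\in(0,1)$ and then $\eta>0$ such that
\begin{equation}\label{eq:constants}
\|G\|+k\zeta<(1-\zeta)m,\qquad C_0\eta\leq\delta,\qquad\kappa:=\frac{(C_0\eta)^{1+\delta}}\delta\leq\frac{\delta\zeta}2 .
\end{equation}
By our assumption and compactness, there is a positive $r_1\leq\min\{r_0/5,\delta/C_0\}$ for which $W:=\prod_i\{|p_i|\leq r_1\}$ satisfies
\begin{equation}\label{eq:W}
y\in W,\ \phi(y)\in W\quad\Longrightarrow\quad\big(\pi(y),\pi(\phi(y))\big)\notin R_\delta .
\end{equation}
Since $\int_0^{r_1}dr/r=\infty$, there is a smooth non-increasing function $f:[0,\infty)\to[0,m]$ with
\[f=m\text{ near }0,\qquad f=0\text{ on }[r_1,\infty),\qquad|rf'(r)|\leq\eta .\]
For $\sigma\geq0$ we put $f_\sigma(r):=e^{-\sigma}f(e^\sigma r)$. The slope $\ell_0:=\max|f_\sigma'|$ does not depend on $\sigma$, whereas $|rf_\sigma'(r)|\leq\eta e^{-\sigma}$. We define compactly supported functions on $M_i$ by
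\[H_i^\sigma:=f_\sigma(|p_i|),\qquad D_i^\sigma:=-\partial_\sigma H_i^\sigma=f_\sigma(|p_i|)+|p_i|\,\big|f_\sigma'(|p_i|)\big|\geq0 .\]
Let $\mu\in[0,1]$. By Proposition \ref{prop:radial}, every trajectory $y:[0,1]\to U_i$ of $-\mu H_i^\sigma$ projects to a $\delta$-geodesic $x$, and
\begin{equation}\label{eq:orbits}
|\dot x^\perp|\leq C_0\eta e^{-\sigma},\qquad|P\dot x|\leq\ell_0,\qquad|\dot y|\leq C_0\ell_0,\qquad\mu H_i^\sigma(y)-\theta(\dot y)=\mu D_i^\sigma(y).
\end{equation}

We also need the function $H:=m\prod_i(H_i^0/m)$, which is supported in $W$. Since $\prod_ib_i\geq\sum_ib_i-(k-1)$ for $b_i\in[0,1]$, we have
\begin{equation}\label{eq:product}
H\geq\sum_iH_i^0-(k-1)m .
\end{equation}
The functions $H_i^0$ are constant along the flow of $H$. Hence each component of a trajectory of $-\mu H$ is a trajectory of $-\mu_iH_i^0$ for some $\mu_i\in[0,1]$. By (\ref{eq:W}), no one-periodic orbit of $G-\mu\chi H$ meets $W$ at a time $t\in[0,\frac12]$. The Arzel\`a--Ascoli theorem then gives $\eps_0>0$ such that for all loops $y$ and all $\mu\in[0,1]$,
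\begin{equation}\label{eq:gap}
y([0,\tfrac12])\cap W\neq\emptyset\quad\Longrightarrow\quad\|\dot y-X_{G-\mu\chi H}(y)\|_{L^2}\geq\eps_0 .
\end{equation}

\medskip\noindent{\bf Step 2: The boundary condition.}
By Lemma \ref{le:Lag} there are a point $x_i\in N_i$ and a Lagrangian submanifold $\Lambda_i\subseteq N_i$ of $M_i$ that contains the closed leafwise ball $Q_i$ of radius $\ell_0$ around $x_i$. We put $x_*:=(x_i)_i$, $Q:=\prod_iQ_i$, and $\Lambda:=\prod_i\Lambda_i$. We fix a compact neighborhood $\Lambda_0$ of $Q$ in $\Lambda$.

For a function $K=K_{s,t}$ on $M$, consider Floer's equation
\begin{equation}\label{eq:Floer}
\partial_su+J\big(\partial_tu-X_K(u)\big)=0 .
\end{equation}
We denote by $\|\partial_su(s)\|$ the $L^2$-norm over $\{s\}\times S^1$. For a solution it equals $\|\partial_tu-X_K(u)\|_{L^2}$. The energy over an interval $I$ is $E(u,I):=\int_I\|\partial_su(s)\|^2ds$.

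The graph of a solution is holomorphic for the almost complex structure that extends $J$ and maps $\partial_s$ to $\partial_t+X_K$. This structure satisfies (\ref{eq:bounded}) for the form $\om+C\,ds\wedge dt$, with constants that depend on $K$ only through $\sup|X_K|$. Hence Lemma \ref{le:mono} applies to graphs, with constants of the same kind.

\begin{claim}\label{cl:collar}
For $\sigma_*$ large enough, the following holds with $\eps:=2kme^{-\sigma_*}$. Let $\mu\in[0,1]$, and let $u:[-1,0]\times S^1\to M$ solve (\ref{eq:Floer}) for $K=-\mu\chi\sum_iH_i^{\sigma_*}$. If $u(0,S^1)\subseteq\Lambda_0$, $u(0,0)=x_*$, and $E(u,[-1,0])\leq\eps$, then $u(0,S^1)$ lies in the interior of $\Lambda_0$ in $\Lambda$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:collar}]
Consider a sequence of such solutions with $\sigma_*\to\infty$, so that $\eps\to0$. For each of them we choose $r\in[\sqrt\eps,2\sqrt\eps]$ with $\|\partial_su(-r)\|^2\leq\sqrt\eps$, and put $y:=u(-r,\cdot)$.

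By (\ref{eq:orbits}) the fields $X_K$ are uniformly bounded. Therefore the graph of $u$ over $[-r,0]\times S^1$ has area $O(\sqrt\eps)$. We apply Lemma \ref{le:mono} with the Lagrangian submanifold $\{0\}\times S^1\times\Lambda$. It shows that every point of $u(0,S^1)$, and in particular $x_*$, has distance $O(\eps^{1/4})$ from the loop $y$.

The loops $y$ are bounded in $W^{1,2}$. A subsequence converges uniformly and weakly to a loop $y_\infty$ through $x_*$. By (\ref{eq:osc}), $y_\infty$ lies in $N$. By (\ref{eq:orbits}), each component of $\pi\circ y$ has transverse length $o(1)$ and length at most $\ell_0+o(1)$. Hence each component of $y_\infty$ is almost everywhere tangent to the foliation and has length at most $\ell_0$. Thus $y_\infty$ lies in $Q$.

Along the subsequence, $u(0,S^1)$ therefore lies in arbitrarily small neighborhoods of $Q$. The boundary of $\Lambda_0$ in $\Lambda$ is compact and disjoint from $Q$, so the claim follows.
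\end{proof}

We fix such a $\sigma_*$. By Lemma \ref{le:mono} we may take it so large that every non-constant $J$-holomorphic disk with boundary in $\Lambda_0$ has symplectic area greater than $\eps$.

\medskip\noindent{\bf Step 3: The moduli space.}
Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$, with $0\leq\beta'\leq2$. Let
\begin{equation}\label{eq:L}
L\geq\frac{2m}{\zeta\eps_0^2},\qquad s_0:=L+2,\qquad s_1:=s_0+L,\qquad s_2:=s_1+3 .
\end{equation}
For $\lambda\in[0,2]$ we put $\nu:=\beta(\lambda)$ and $\mu:=\beta(\lambda-1)$. Note that $\nu=1$ whenever $\mu>0$. With $b(s):=\beta(s-L-1)$ and $\sigma(s):=\sigma_*\beta\big((s-s_0)/L\big)$ we define
\[K_s:=\begin{cases}
\beta(s)\,\nu G,&s\leq1,\\
\nu G-\beta\big(\frac{s-1}L\big)\,\mu\chi H,&1\leq s\leq L+1,\\
(1-b(s))(\nu G-\mu\chi H)-b(s)\,\mu\chi\sum_iH_i^0,&L+1\leq s\leq s_0,\\
-\mu\chi\sum_iH_i^{\sigma(s)},&s_0\leq s\leq s_2 .
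\end{cases}\]
We identify $(-\infty,s_2]\times S^1$ with $\D\setminus\{0\}$ via $e^{2\pi(s-s_2+it)}$. Let $\MM_L$ be the set of pairs $(\lambda,u)$, where $u=(u_i)_i:\D\to M$ is smooth, solves (\ref{eq:Floer}), and satisfies
\[u(\partial\D)\subseteq\Lambda_0,\qquad u(s_2,0)=x_*,\qquad[u]=0\in\pi_2(M,\Lambda).\]

Let $(\lambda,u)\in\MM_L$. Its action
\[\mathcal A(s):=\int_{(-\infty,s]\times S^1}u^*\om+\int_0^1K_{s,t}(u(s,t))\,dt\]
satisfies $\mathcal A'=\|\partial_su\|^2+\int_0^1(\partial_sK)(u)\,dt$. By (\ref{eq:product}), the integral of the last term over $[0,1]\cup[L+1,s_0]$ is at least $-\|G\|-(k-1)\mu m$.

For $s\in[1,L+1]$ this term vanishes unless $\mu>0$ and $u(s,[0,\frac12])$ meets $W$. In that case, by (\ref{eq:gap}) and (\ref{eq:L}), it is at least $-2m/L\geq-\zeta\|\partial_su(s)\|^2$.

For $s\geq s_0$ the equation splits, and $\mathcal A=-\sum_ic_i$, where
\[c_i(s):=-\int_{(-\infty,s]\times S^1}u_i^*\om_i+\int_0^1\mu\chi H_i^{\sigma(s)}(u_i(s,t))\,dt .\]
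The estimates above therefore give
\begin{equation}\label{eq:basic}
(1-\zeta)E\big(u,(-\infty,s_0]\big)+\sum_i\big(c_i(s_0)-\mu m\big)\leq\|G\|-\mu m .
\end{equation}
We put $d_i(s):=\int_0^1\mu\chi D_i^{\sigma(s)}(u_i(s,t))\,dt\geq0$. On $[s_0,s_2]$ we have
\begin{equation}\label{eq:c}
-c_i'=\|\partial_su_i\|^2+\sigma'd_i\geq0,\qquad c_i(s_2)=\mu me^{-\sigma_*}.
\end{equation}
The last equality holds because $u_i$ has area zero and boundary in $N_i$.

\medskip\noindent{\bf Step 4: The estimate along the neck.}

\begin{claim}\label{cl:orbit}
There is $\eps_1>0$, independent of $L$ and of $(\lambda,u)\in\MM_L$, with the following property. If $s\in[s_0,s_1]$, $c_i(s)\leq m$, and $\|\partial_su_i(s)\|\leq\eps_1$, then
\[c_i(s)\leq d_i(s)+2\kappa e^{-(1+\delta)\sigma(s)}.\]
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:orbit}]
We work in one factor and drop the index $i$. If the claim fails then there are loops $y^j=u^j(s^j,\cdot)$ with $\|\dot y^j-X_K(y^j)\|_{L^2}\to0$, whose associated numbers satisfy
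\begin{equation}\label{eq:contra}
d^j+2\kappa e^{-(1+\delta)\sigma^j}<c^j\leq m .
\end{equation}
We may assume that $\mu^j\to\mu$ and $\sigma^j\to\sigma\in[0,\sigma_*]$. We show that along a subsequence
\begin{equation}\label{eq:aj}
c^j-d^j=a^j+o(1),
\end{equation}
where $a^j$ is the area of a disk bounded by a $\delta$-geodesic $x$ with $\tau(x)\leq C_0\eta e^{-\sigma}$.

Suppose first that infinitely many $y^j$ avoid $U$. Then $d^j=0$ and their lengths tend to $0$. By boundedness they span disks of area $o(1)$. Hence $c^j$ is the area of a sphere up to $o(1)$, and (\ref{eq:aj}) holds with $x$ constant.

Otherwise a subsequence converges in $W^{1,2}$ to a one-periodic orbit $y$ of $-\mu\chi H^\sigma$ in $U$. This is a reparametrized one-periodic orbit of $-\mu H^\sigma$, so $\pi\circ y$ is a reparametrized closed $\delta$-geodesic. Let $x$ be this $\delta$-geodesic, traversed backwards.

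To the disk $u^j|_{\{s\leq s^j\}}$ we attach a thin cylinder from $y^j$ to $y$, of area $o(1)$. We then attach the radial cylinder from $y$ to $\pi\circ y$, of area $-\int_y\theta$. Reversing the orientation, we obtain a disk bounded by $x$, of area
\[a^j=-\int_{\{s\leq s^j\}}(u^j)^*\om+\int_y\theta+o(1).\]
Now (\ref{eq:aj}) and the bound on $\tau(x)$ follow from (\ref{eq:orbits}).

By (\ref{eq:contra}) and (\ref{eq:aj}), for large $j$ we have $\delta a^j>\delta\kappa e^{-(1+\delta)\sigma}\geq\tau(x)^{1+\delta}$. Thus $a^j\in S_{g,\delta}(M,N)$. But also $a^j\leq m+o(1)$, which contradicts (\ref{eq:m}).
\end{proof}

We now fix $L$ such that (\ref{eq:L}) holds and $2\sigma_*m/L\leq\eps_1^2$.

\begin{claim}\label{cl:apriori}
Every $(\lambda,u)\in\MM_L$ satisfies $\mu<1$, $E(u_i,(-\infty,s_2])<m$ for all $i$, and $E(u,[s_1,s_2])\leq\eps$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:apriori}]
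Consider an index $i$ with $c_i(s_0)\leq m$. By (\ref{eq:c}) we have $0\leq c_i\leq m$ on $[s_0,s_2]$. On $[s_0,s_1]$ we claim that
\[-c_i'\geq\sigma'\big(c_i-2\kappa e^{-(1+\delta)\sigma}\big).\]
Where $\|\partial_su_i\|\leq\eps_1$, this follows from (\ref{eq:c}) and Claim \ref{cl:orbit}. Elsewhere, $-c_i'\geq\eps_1^2\geq\sigma'm\geq\sigma'c_i$.

It follows that $(e^\sigma c_i)'\leq2\kappa e^{-\delta\sigma}\sigma'$. Integrating, and using (\ref{eq:c}) and (\ref{eq:constants}), we get
\begin{equation}\label{eq:decay}
\mu m\leq e^{\sigma_*}c_i(s_1)\leq c_i(s_0)+\zeta .
\end{equation}
In particular, $c_i(s_0)-\mu m\geq-\zeta$. This last inequality is trivial if $c_i(s_0)>m$, so it holds for \emph{all} $i$.

Inserting it into (\ref{eq:basic}) for all indices gives $\mu m\leq\|G\|+k\zeta<m$. Hence $\mu<1$. Inserting it for all indices but one gives
\[(1-\zeta)E\big(u,(-\infty,s_0]\big)+c_i(s_0)\leq\|G\|+k\zeta<(1-\zeta)m\]
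for every $i$. By (\ref{eq:c}) we have $E(u_i,[s_0,s_2])\leq c_i(s_0)$, so the total energy of $u_i$ is less than $m$. We also see that $c_i(s_0)\leq m$, so (\ref{eq:decay}) holds for every $i$. Since $\zeta<m$, we conclude that
\[E(u,[s_1,s_2])\leq\sum_ic_i(s_1)\leq k(m+\zeta)e^{-\sigma_*}\leq\eps .\qedhere\]
\end{proof}

\medskip\noindent{\bf Step 5: The cobordism.}
We show that $\MM_L$ is compact. By Claim \ref{cl:apriori} the graphs of its elements in $\D\times M$ have uniformly bounded area. Their boundaries lie in a compact set. By Lemma \ref{le:mono} all the maps $u$ take values in one compact subset of $M$.

Suppose that the derivatives are unbounded. Rescaling then yields a non-constant $J$-holomorphic sphere, or a non-constant $J$-holomorphic disk with boundary in $\Lambda_0$; see \cite[Chapter 4]{MS}. A non-constant component of such a sphere has area in $(0,m]$, by Claim \ref{cl:apriori}. This contradicts (\ref{eq:spheres}) and (\ref{eq:m}). A disk arises at $\partial\D$ and so has area at most $\eps$. This contradicts the choice of $\sigma_*$. Hence the derivatives are bounded, and $\MM_L$ is compact by elliptic regularity.

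By Claims \ref{cl:collar} and \ref{cl:apriori}, the boundary of every element of $\MM_L$ lies in the interior of $\Lambda_0$. Let $\mathcal B$ be the Banach manifold of $W^{1,4}$-disks with boundary in this interior, with $u(s_2,0)=x_*$, and with trivial class in $\pi_2(M,\Lambda)$. Then $\MM_L$ is the zero set of a smooth Fredholm section over $[0,2]\times\mathcal B$. The Maslov index is zero and the point constraint has codimension $\dim\Lambda$, so this section has index $1$.

For $\lambda$ near $0$ we have $K=0$, and the only solution is the constant $x_*$. It is regular: the operator $\bar\partial$ on maps $(\D,\partial\D)\to(\C^n,\R^n)$ is onto, and its kernel consists of the constants, which the point constraint removes. For $\lambda$ near $2$ we have $\mu=1$, and by Claim \ref{cl:apriori} there is no solution.

Since the zero set is compact, a small finite-dimensional perturbation supported over $(0,2)$ makes it a compact one-manifold. This manifold has exactly one boundary point, which is impossible. This proves Proposition \ref{prop:key}.
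\end{proof}

\subsection{Proofs of Proposition \ref{prop:comp} (Comparison) and Corollary \ref{cor:leaf} (Leafwise intersections)}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
If $\II=0$ for $g$ then $\delta$-geodesics lie in leaves. Hence $\inf S_{g,\delta}(M,N)\geq A(N)$, which proves the second statement.

Assume that $R$ is closed, and let $g$ be any metric. All leaves are compact and the space of leaves is Hausdorff. Therefore all holonomy groups are finite, and every leaf has a saturated neighborhood $(\widetilde F\times B)/\Gamma$, foliated by the images of the sets $\widetilde F\times\{z\}$; see \cite{Ep}. Here $\Gamma$ is a finite group that acts freely on the closed connected manifold $\widetilde F$ and orthogonally on the Euclidean ball $B$. The lift of $\om$ is the pull-back of a form on $B$. We cover $N$ by finitely many such neighborhoods with halved radii.

Let $x$ be a loop with $\tau:=\tau(x)$ small. It stays in a fixed compact part of one of the full neighborhoods. It lifts to a path $(y(t),z(t))$ whose endpoints differ by some $h\in\Gamma$, and $z$ has length at most $C\tau$. The barycenter $z_*$ of the orbit of $z(0)$ under the powers of $h$ is fixed by $h$, and $|z(t)-z_*|\leq C'\tau$. The paths
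\[t\mapsto\big(y(t),\,z_*+r(z(t)-z_*)\big),\qquad r\in[0,1],\]
descend to a homotopy of loops from a loop in a leaf to $x$. Its area is at most $C''\tau^2$ in absolute value.

Now let $a\in S_{g,\delta}(M,N)$ with $\delta$ small. We obtain a disk with boundary in a leaf whose area $a'$ satisfies
\[|a'-a|\leq C''\tau^{1+\delta}<C''\delta a .\]
If $C''\delta<1$ then $a'>0$, so $A(N)\leq(1+C''\delta)a$. It follows that $\sup_\delta\inf S_{g,\delta}(M,N)\geq A(N)$.

Conversely, a loop in a compact leaf is freely homotopic in that leaf to a constant or a closed geodesic, and the homotopy has area zero. Thus $\inf S_{g,\delta}(M,N)\leq A(N)$, and $\hA(N)=A(N)$.

The isotropy relation of a product is the product of the isotropy relations. If it is closed then so are the factors. Hence $\hA_\times(N)=A_\times(N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:leaf}]
We choose $g_i$ with $\II=0$ if $N_i$ is geodesible, and arbitrarily otherwise. By the previous proof, Proposition \ref{prop:key} applies for all small $\delta$. Hence there is $x$ satisfying (\ref{eq:all delta}).

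In a geodesible factor, the corresponding pair of points lies in the closure of the isotropy relation, since $\delta$-geodesics lie in leaves. In any other factor, the two points are joined by paths of arbitrarily small transverse length. In the model $(\widetilde F\times B)/\Gamma$ around the leaf of the first point, $|z|$ changes by at most $C\tau$ along such a path. Hence the second point lies on the same leaf. Thus $(x,\phi(x))\in\overline R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pos} (Positive displacement energy)}\label{sec:pos}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
We may assume that $M$ is connected, and we fix $J$ and $\chi$. In case (\ref{pos:riem}) let $g$ be bundle-like. In case (\ref{pos:int}) we choose $g$, $\delta_0$, and $a_0>0$ such that every disk \emph{in $N$} that contributes to $S_{g,\delta_0}(M,N)$ has area at least $a_0$.

We show that if $m$ and $\delta_0$ are small enough in terms of these data, then the conclusion of Proposition \ref{prop:key} holds for all $\delta\leq\delta_0$ and $\|\phi\|<m$. The theorem then follows with $\hbar:=m$, as in the proof of Theorem \ref{thm:main}. Its last sentence follows from Lemma \ref{le:thin}(\ref{thin:closure}).

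We repeat the proof of Proposition \ref{prop:key} with $k=1$. The second inequality in (\ref{eq:m}) was used in two places. One was the exclusion of holomorphic spheres of area at most $m$. For small $m$ this follows from Lemma \ref{le:mono}. The other was Claim \ref{cl:orbit}, which we now prove again.

Let $(\lambda,u)\in\MM_L$ and $s\in[s_0,s_1]$, with $\|\partial_su(s)\|\leq\eps_1$. We put $y:=u(s,\cdot)$ and $\Sigma:=[s,s_2]\times S^1$. The relations (\ref{eq:basic}) and (\ref{eq:c}) do not depend on Claim \ref{cl:orbit}. Since $k=1$, they give
\begin{equation}\label{eq:tail}
E(u,[s_0,s_2])\leq c(s_0)\leq\|G\|<m .
\end{equation}

\begin{claim}\label{cl:U}
If $m$ and $\eps_1$ are small enough in terms of $J$ and $U$, then $u(\Sigma)\subseteq U$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:U}]
Otherwise $\varrho\circ u$ takes every value in $[0,r_0]$ on $\Sigma$, since it vanishes at $s_2$. By (\ref{eq:osc}), $\varrho$ varies by less than $r_0/10$ along $y$. Hence one of the values $2r_0/5$ and $4r_0/5$ has distance more than $r_0/10$ from $\varrho(y(S^1))$.

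Choose a point of $u(\Sigma)$ on this level. A ball of fixed radius around it misses $u(\partial\Sigma)$ and the set $\{\varrho\leq r_0/5\}$. On the preimage of this ball $u$ is $J$-holomorphic. It is not constant on any component of the preimage, because $\Sigma$ is connected. Lemma \ref{le:mono} gives a fixed lower bound for the energy. For small $m$ this contradicts (\ref{eq:tail}).
\end{proof}

Put $w:=\pi\circ u|_\Sigma$. The disk $u$ has area zero and $\theta$ vanishes on $N$. Hence Stokes' theorem gives
\[-\int_{(-\infty,s]\times S^1}u^*\om=\int_\Sigma u^*\om=\int_\Sigma w^*\om-\int_y\theta .\]
With the last identity in (\ref{eq:orbits}) this becomes
\begin{equation}\label{eq:local}
c(s)-d(s)=\int_\Sigma w^*\om+O(\eps_1).
\end{equation}

{\bf Case (\ref{pos:int}).} We take $m<a_0$. The loop $w(s_2,\cdot)$ bounds a disk in $\Lambda$, which has area zero. So the integral in (\ref{eq:local}) is the area of a disk in $N$ bounded by the reverse of $\pi\circ y$. It follows that the numbers $a^j$ in (\ref{eq:aj}) may be taken to be areas of disks in $N$. The end of the proof of Claim \ref{cl:orbit} then gives $a_0\leq a^j\leq m+o(1)$, a contradiction.

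{\bf Case (\ref{pos:riem}).} Let $\rho_1$ and $C_1$ be as in Lemma \ref{le:thin}. When constructing $\Lambda$ we take the ball $B$ as small as that lemma requires. By (\ref{eq:Floer}), (\ref{eq:orbits}), and $C_0\eta\leq\delta$, we have
\[|dw^\perp|^2\leq C_2\big(|\partial_su|^2+\delta^2\big),\qquad\tau(\pi\circ y)\leq C_0\eta e^{-\sigma(s)}+C_2\eps_1 ,\]
where $C_2$ depends only on $J$, $U$, $g$, and $\chi$. We choose $m$ and $\delta_0$ such that
\[C_2(m+3\delta_0^2)\leq\rho_1^2,\qquad\delta_0\leq\rho_1/2,\qquad\delta_0\leq1/C_1 .\]
By (\ref{eq:tail}), Lemma \ref{le:thin}(\ref{thin:area}) applies to $w$ if $\eps_1$ is small. Together with (\ref{eq:local}) it yields
\[c(s)-d(s)\leq C_1\big(C_0\eta e^{-\sigma(s)}\big)^2+O(\eps_1)\leq\kappa e^{-(1+\delta)\sigma(s)}+O(\eps_1).\]
The implied constants do not depend on $L$ or $u$. For small $\eps_1$ the error is at most $\kappa e^{-(1+\delta)\sigma_*}$. This proves Claim \ref{cl:orbit} in the present setting, and hence Theorem \ref{thm:pos}.
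\end{proof}

\appendix
\section{Auxiliary results}\label{sec:aux}

\subsection{Holomorphic curves}

The following monotonicity lemma, see \cite[Propositions 4.3.1 and 4.7.2]{Si}, was used in the proofs of both theorems.

\begin{lem}\label{le:mono}
Let $(M,\om)$ be bounded, $J$ as in (\ref{eq:bounded}), and $\Lambda_0$ a possibly empty compact subset of a Lagrangian submanifold. There are $c,\rho_0>0$, depending on $J$ only through the constant in (\ref{eq:bounded}), with the following property.

Let $u:\Sigma\to M$ be a non-constant $J$-holomorphic map from a compact connected surface. Let $B$ be the ball of radius $\rho\leq\rho_0$ around a point $y\in u(\Sigma)$. Assume either that $B\cap u(\partial\Sigma)=\emptyset$, or that $y\in\Lambda_0$ and $B\cap u(\partial\Sigma)\subseteq\Lambda_0$. Then $\int_{u^{-1}(B)}u^*\om\geq c\rho^2$.
\end{lem}

\begin{proof}
We recall the argument, since it matters that no derivative of $J$ enters. Let $a(r)>0$ be the area of the part of the curve in the ball of radius $r$, and $l(r)$ the length of its boundary on the sphere of radius $r$. By (\ref{eq:bounded}), $a(r)$ is comparable to the symplectic area of this part.

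The symplectic area is at most $Cl(r)^2$. This follows from Stokes' theorem and the isoperimetric inequality in small balls, for loops and for arcs with ends on the Lagrangian submanifold. By the coarea formula, $l\leq a'$ almost everywhere. Hence $(\sqrt a)'$ is bounded below, and the lemma follows by integration.
\end{proof}

\subsection{Foliations}

The next lemma provided the boundary condition in the proof of Proposition \ref{prop:key}.

\begin{lem}\label{le:Lag}
Let $g$ be a metric on $N$ and $\ell>0$. There are a leaf $F$, a connected open subset $F'\subseteq F$ containing a closed leafwise ball of radius $\ell$, a ball $B\subseteq\C^q$ around $0$, and an open embedding $F'\times B\to N$ with the following properties. It extends the inclusion of $F'=F'\times\{0\}$, and it pulls $\om$ back to the standard form of $B$.

In particular, $\Lambda:=F'\times(B\cap\R^q)\subseteq N$ is a Lagrangian submanifold of $M$.
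\end{lem}

\begin{proof}
By \cite{EMT} there is a leaf $F$ with trivial holonomy. It is complete, so its closed balls are compact. Let $F'$ be an open ball of radius $\ell+1$. By local Reeb stability \cite{CC}, a relatively compact open subset of a leaf without holonomy has a product neighborhood $F'\times B$, foliated by the sets $F'\times\{z\}$.

The form $\om|_N$ is closed and has kernel $TF'$ there. It is therefore the pull-back of a symplectic form on $B$. We shrink $B$ and apply Darboux's theorem.
\end{proof}

The last lemma was used in the proof of Theorem \ref{thm:pos}.

\begin{lem}\label{le:thin}
Let $\FF$ be Riemannian and $g$ bundle-like.
\begin{enumerate}[(i)]
\item\label{thin:closure} If $x,x'\in N$ are joined by paths of arbitrarily small transverse length, then $x'$ lies in the closure of the leaf through $x$.
\item\label{thin:area} There are $\rho_1,C_1>0$, depending only on $(N,\om|_N,g)$, with the following property. Let $\Lambda$ be as in Lemma \ref{le:Lag}, with $B$ small enough. Let $w:[a,b]\times S^1\to N$ be smooth, with $b-a\geq1$ and $w(b,S^1)\subseteq\Lambda$. Assume that $\tau(w(a,\cdot))\leq\rho_1$, and that $\int_{I\times S^1}|dw^\perp|^2\leq\rho_1^2$ for every interval $I\subseteq[a,b]$ of length at most $3$. Then
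\[\Big|\int w^*\om\Big|\leq C_1\,\tau(w(a,\cdot))^2 .\]
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Developments.} Cover $N$ by the domains of finitely many Riemannian submersions $\psi_j$ with connected fibers that define $\FF$. Let $T$ be the disjoint union of their images. The holonomy pseudogroup $\Gamma$ acts on $T$ by local isometries, and it preserves the symplectic form $\om_T$ induced by $\om$. Choose a compact set $T_0\subseteq T$ such that the sets $\psi_j^{-1}(\operatorname{int}T_0)$ cover $N$, and a compact neighborhood $T_1$ of $T_0$.

The holonomy pseudogroup of a Riemannian foliation of a closed manifold is complete in the sense of Haefliger; see \cite[Appendix D]{Mo}. Hence there is $\rho>0$ such that every germ of $\Gamma$ with source and target in $T_1$ extends in $\Gamma$ to the $\rho$-ball around its source. We take $\rho$ so small that these balls are convex normal balls, and that $T_1$ contains the $\rho$-neighborhood of $T_0$.

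Let $X$ be connected and $w:X\to N$ continuous. A \emph{development} of $w$ is a continuous family of germs of the form $h\circ\psi_j$, $h\in\Gamma$, at the points $w(\xi)$, $\xi\in X$. Evaluating the germs gives a map $\bar w:X\to T$. A development is determined by any one of its germs, since an isometry of a connected domain is determined by one germ. If $w$ is smooth then $|d\bar w|=|dw^\perp|$ and $\bar w^*\om_T=w^*\om$.

For $r<\rho$ we call $w$ \emph{$r$-small} iff it has a development for which $\bar w(X)$ lies in $T_1$ and has diameter at most $r$. We record four facts.
\begin{enumerate}[(a)]
\item If $w$ is $r$-small, then every germ $h\circ\psi_j$ at a point $w(\xi)$, with value in $T_1$, extends to a development. By completeness, it is obtained from the given one by an isometry of $\rho$-balls that belongs to $\Gamma$. If the value lies in $T_0$ then the new image lies in $T_1$.
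\item Let $X=X_1\cup X_2$, with $X_1$, $X_2$ closed and connected and $X_1\cap X_2$ non-empty and connected. If $w|_{X_i}$ is $r_i$-small and $r_1+r_2<\rho$, then $w$ is $(r_1+r_2)$-small. Indeed, start both developments at a point of $X_1\cap X_2$ with the same germ, with value in $T_0$. They then agree on $X_1\cap X_2$.
\item A path of transverse length at most $r<\rho$ is $r$-small. To see this, subdivide it into pieces lying in single sets $\psi_j^{-1}(\operatorname{int}T_0)$ and apply (b).
\item For a piecewise smooth $r$-small loop $x:S^1\to N$, let $\alpha(x)$ be the $\om_T$-area of a disk spanning $\bar x$ in the $\rho$-ball around one of its points. By (a) it is independent of the development. The geodesic cone shows that $|\alpha(x)|\leq C_1\tau(x)^2$.
\end{enumerate}

{\bf Statement (\ref{thin:closure}).} Choose $j$ with $\psi_j(x')\in T_0$. By (a) and (c) we may develop the given paths starting with the germ of $\psi_j$ at $x'$. Hence the $\Gamma$-orbit corresponding to the leaf through $x$ comes arbitrarily close to $\psi_j(x')$. Since $\psi_j$ is an open map, the statement follows.

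{\bf Statement (\ref{thin:area}).} Put $r:=\rho/10$ and $\rho_1:=r/2$.

\begin{claim}\label{cl:rect}
Let $Y$ be a rectangle whose side lengths have ratio at most $3$. Let $w:Y\to N$ be smooth, with $\int_Y|dw^\perp|^2\leq\rho_1^2$, and $r$-small on each side. Then $w|_{\partial Y}$ is $4r$-small, and $\int_Yw^*\om=\alpha(w|_{\partial Y})$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:rect}]
Consider the cuts of $Y$ that are parallel to a shorter side and meet a longer side in its middle third. By Fubini's theorem and the Cauchy--Schwarz inequality, one of them has transverse length at most $\sqrt3\rho_1\leq r$. By (c), both parts again satisfy the hypotheses. Their perimeters are at most $5/6$ of that of $Y$.

We repeat this finitely often, until each rectangle is mapped into one set $\psi_j^{-1}(\operatorname{int}T_0)$, with image in $T$ of diameter at most $r$. For these rectangles the assertion follows from Stokes' theorem.

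It remains to pass from two parts to their union. By (b), $w$ is $8r$-small on the union of their boundaries. This development restricts to one of the outer boundary, and the numbers $\alpha$ add up. By (a), each outer side develops to a set of diameter at most $r$. Hence $w$ is $4r$-small on the outer boundary.
\end{proof}

Using Fubini's theorem, we choose $a=a_0<\dots<a_l=b$ with $1\leq a_{i+1}-a_i\leq3$, such that the loops $x_i:=w(a_i,\cdot)$ satisfy $\tau(x_i)\leq\rho_1$ for $i<l$.

The projection $F'\times B\to B$ gives a development of the inclusion $F'\times B\to N$, which is $r$-small if $B$ is small enough. Hence the loop $x_l$ is $r$-small. Its development lies in a Lagrangian disk, so $\alpha(x_l)=0$.

Assume that the loop $x_{i+1}$ is $r$-small. We cut $[a_i,a_{i+1}]\times S^1$ along a segment $[a_i,a_{i+1}]\times\{t\}$ of transverse length at most $\sqrt3\rho_1$. Claim \ref{cl:rect} applies to the resulting rectangle and gives a development of its boundary.

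The germs at the two corners over $a_{i+1}$ agree, because $x_{i+1}$ is small as a loop. Hence the developments along the two copies of the cut agree, and so do the germs at the other two corners. Therefore the loop $x_i$ is $r$-small, and
\[\int_{[a_i,a_{i+1}]\times S^1}w^*\om=\alpha(x_{i+1})-\alpha(x_i).\]
By downward induction, $\int w^*\om=-\alpha(x_0)$. The statement now follows from (d).
\end{proof}

\end{document}
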